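\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nav}[1]{|#1|_{\mathrm{av}}}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{On the Optimal Strong Order for Stochastic Hydrodynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute factor, the strong order of convergence that can be guaranteed at small viscosity for two-dimensional hydrodynamical systems with additive noise. Let $\cR$ be the normalised ratio of the noise variance to the cube of the viscosity. A tamed exponential Euler scheme has every $\mathcal L^p$ order below $\min\{1/2,1/(p\cR)\}$. Conversely, there is a system obeying the energy identity and the Sobolev estimates of the Navier--Stokes equations for which no method based on adaptively chosen values of the noise has order above $C/(p\cR)$.
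\end{abstract}

\section{Introduction}
Random forces are commonly added to the equations of fluid mechanics to represent unresolved scales and uncertain external input. Many of the resulting models consist of a viscous term and a quadratic term that conserves energy. Examples are the planar Navier--Stokes equations with periodic or no-slip boundary conditions, planar magnetohydrodynamics, and shell models of turbulence. They are treated together in \cite{CM} as two-dimensional hydrodynamical systems.

The drift of such a system is neither globally Lipschitz nor monotone, and this limits what is known about numerical approximation. Rates in probability for the Navier--Stokes equations can be found in \cite{CP}, \cite{BP} and the survey \cite{BPW}. On the torus, mean-square rates were proved in \cite{BM1}, with an exponent that deteriorates as the viscosity decreases or the noise grows. Order almost $1/2$ was reached in \cite{BM2} for noise that is weak in relation to the viscosity. Optimal strong rates for equations of this kind are named as a goal in \cite{DFJS}.

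It has remained unclear whether the dependence of the \emph{order} on the viscosity is real or merely a by-product of Gronwall's lemma. The slowly converging examples of \cite{HHJ}, \cite{JMY} and \cite{Y} do not decide this, since they are not of hydrodynamical form. In this article we show that, within the class of hydrodynamical systems, the dependence is real, and we find its size. We construct one system, with smooth initial value and three forced modes, whose optimal $\mathcal L^p$ order is at most a constant times $\nu^3/(p\sigma^2)$, where $\nu$ is the viscosity and $\sigma$ the noise intensity. We also prove that a tamed scheme matches this bound, up to the constant and the usual cap $1/2$, for every system in the class. We know of no earlier lower bound showing that the order depends on the viscosity.

The construction combines several known devices. Designing an energy-conserving cascade in order to expose the limits of energy methods is the strategy of \cite{Tao}. The cascade itself is the dyadic model of \cite{KP}, whose forced viscous version is studied in \cite{CF}. We attach to it copies of the solenoid of \cite{Smale}, produced by alternating phase doubling as in \cite{Kuz} and written as a quadratic system as in \cite{TdL}. Hiding a perturbation between the observation times is standard in lower bounds, see \cite{JMY} and \cite{Y}. The upper bound uses taming \cite{HJK} in the projected form of \cite{BIK}, an exponential weight as in \cite{HJ}, and a localisation as in \cite{BM1}; see also \cite{J}.

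Our notation is as follows. The norm and inner product of a separable real Hilbert space $H$ are $|\cdot|$ and $(\cdot,\cdot)$. For a positive self-adjoint operator $A$ on $H$, we set $V=D(A^{1/2})$ and
$$
|v|_s=|A^{s/2}v|,\qquad \|v\|=|v|_1,\qquad \|v\|_*=|v|_{-1},\qquad [v]=|v|^{1/2}\|v\|^{1/2}.
$$
The letters $C$ and $c$ denote positive absolute constants, while $K$ may depend on all the data but not on $n$. Their values may change between lines.

\section{Main Results}
Fix $T>0$ and $\nu>0$. Let $B:V\times V\to V'$ be bilinear, let $b(u,v,w)$ be the value of $B(u,v)$ at $w$, and write $B(u)=B(u,u)$. We study the equation
\begin{equation}\label{eq:main}
u_t=\xi-\int_0^t\big(\nu Au_s+B(u_s)\big)ds+W_t,\qquad t\in[0,T],
\end{equation}
under the following conditions.

\begin{assumptionA}
The operator $A$ has a compact inverse, and $A\geq\lambda$ for some $\lambda>0$.
\end{assumptionA}

\begin{assumptionA}
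There is $\beta>0$ such that, for all $u,v,w\in V$,
$$
b(u,v,w)=-b(u,w,v),\qquad |b(u,v,w)|\leq\beta\,[u]\,\|v\|\,[w].
$$
\end{assumptionA}

\begin{assumptionA}
The initial value $\xi\in V$ is deterministic. The process $W$ is a $V$-valued Wiener process whose covariance $Q$ on $H$ has operator norm at most $\sigma^2$, where $\sigma>0$.
\end{assumptionA}

Assumption A-2 is the structural condition of \cite{CM}. For the Navier--Stokes and magnetohydrodynamic equations in a smooth bounded planar domain, it follows from Ladyzhenskaya's inequality. The results are expressed through the dimensionless number
$$
\cR=\frac{\beta^2\sigma^2}{\lambda\nu^3}.
$$

An \emph{$n$-point method} observes $W$ at $n$ times in $[0,T]$. Each time is a measurable function of the earlier observations and of an independent random seed. The output $\hat u\in L^1(0,T;H)$ is any measurable function of the observations and the seed. We set
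$$
\mathrm{err}_p(n)=\inf\Big(E\Big(\int_0^T|u_t-\hat u_t|\,dt\Big)^p\Big)^{1/p},
$$
where the infimum is over all $n$-point methods. Our main result is the following lower bound, for a system introduced in Section \ref{sec:model}.

\begin{thm}\label{thm:lower}
There exist $H$, $A$, $B$ satisfying A-1 and A-2 with $\lambda=1$, an initial value $\xi\in\bigcap_sD(A^s)$, orthonormal eigenvectors $\mathbf y_1,\mathbf y_2,\mathbf y_3$ of $A$, and an absolute constant $C_*$ with the following properties.
\begin{itemize}
\item[(a)] For all real $s_1,s_2,s_3$ with $s_1+s_2+s_3\geq2$, one has $|b(u,v,w)|\leq K|u|_{s_1}|v|_{s_2}|w|_{s_3}$, where $K=K(s_1,s_2,s_3)$.
\item[(b)] Let $W=\sigma\sum_{i=1}^3w^i\mathbf y_i$, where $w$ is a standard Wiener process in $\mathbb R^3$. For all $\nu,\sigma>0$, $T\geq1/\nu$ and $p\geq1$,
$$
\mathrm{err}_p(n)\geq n^{-C_*/(p\cR)}
$$
for all sufficiently large $n$.
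\end{itemize}
\end{thm}

\begin{remark}
By Minkowski's inequality, the same bound, divided by $T$, holds for $\sup_t(E|u_t-\hat u_t|^p)^{1/p}$ and for $(E\sup_t|u_t-\hat u_t|^p)^{1/p}$. Thus no positive order is valid for all viscosities. Moreover, at a fixed viscosity, no positive order is valid for all $p$.
\end{remark}

Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. It is matched by the tamed scheme $u^n$ of Section \ref{sec:scheme}, which uses $n$ equidistant values of $W$ and is explicit in the nonlinearity.

\begin{thm}\label{thm:upper}
Suppose that A-1 to A-3 are satisfied and $p\geq1$. For every $\gamma<\min\{1/2,1/(p\cR)\}$, the scheme \eqref{eq:scheme} satisfies
$$
\Big(E\sup_{0\leq t\leq T}|u_t-u^n_t|^p\Big)^{1/p}\leq Kn^{-\gamma},\qquad n\geq2.
$$
\end{thm}

\begin{remark}\label{rem:scaling}
The process $(\beta/\nu)u_{t/(\nu\lambda)}$ solves \eqref{eq:main} with operators $A/\lambda$ and $B/(\beta\lambda)$ and parameters $\nu=\lambda=\beta=1$, $\sigma^2=\cR$. Hence the example can be given any values of $\lambda$ and $\beta$. When $p\cR\geq2$ and $T\geq1/(\nu\lambda)$, the supremum of the $\mathcal L^p$ orders attainable for every system with given $\nu,\lambda,\beta,\sigma$ therefore lies between $1/(p\cR)$ and $C_*/(p\cR)$.
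\end{remark}

\begin{remark}
Theorem \ref{thm:upper} covers the no-slip Navier--Stokes equations and magnetohydrodynamics. We do not claim that these particular equations lose order at small viscosity; that remains open. Theorem \ref{thm:lower} shows that an order independent of the viscosity cannot be derived from the energy identity and the Sobolev estimates of the nonlinearity alone. Indeed, by scaling, the planar Navier--Stokes nonlinearity satisfies no estimate as in (a) with $s_1+s_2+s_3<2$.
\end{remark}

\subsection{Preliminary Observations}
The first lemma is classical. Its deterministic part follows by applying the Galerkin and energy arguments of \cite[Chapter III]{Temam} to $u-W$, as in \cite{BT}. For the stochastic equation under A-2, see \cite{CM}.

\begin{lem}\label{lem:wp}
Suppose that A-1 and A-2 are satisfied. For every $\xi\in H$ and every continuous path $W:[0,T]\to V$ with $W_0=0$, equation \eqref{eq:main} has exactly one solution in $C([0,T];H)\cap L^2(0,T;V)$. Under A-3 this solution is adapted and
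$$
|u_t|^2+2\nu\int_0^t\|u_s\|^2ds=|\xi|^2+t\operatorname{Tr}Q+2\int_0^t(u_s,dW_s).
$$
\end{lem}

The next lemma is the Cameron--Martin formula. Its second statement follows from the first by taking $\Phi(w)=1_S(w-\varphi)$ and using $\cosh Z\geq1$.

\begin{lem}\label{lem:CM}
Let $w$ be a standard Wiener process. Let $\varphi$ be absolutely continuous with $\varphi(0)=0$ and $I:=\frac12\int_0^T|\dot\varphi|^2dt<\infty$, and put $Z=\int_0^T\dot\varphi\,dw$. Then $E\Phi(w)=E[\Phi(w+\varphi)\exp(-Z-I)]$ for every measurable $\Phi\geq0$. If $S$ is measurable and $S=-S$, then $P(w-\varphi\in S)\geq\exp(-I)P(w\in S)$.
\end{lem}

\begin{lem}\label{lem:elem}
Let $\mu,h>0$ and let $\varphi\in H^1(0,h)$ be real valued. Then
$$
|\varphi(h)-\varphi(0)|^2\leq8\int_0^h(\mu\varphi^2+\mu^{-1}\dot\varphi^2)ds.
$$
If $\varphi(s)=\varphi_1+\varphi_2\exp(-\mu s)$ with constants $\varphi_1,\varphi_2$, then also $\varphi(h)^2\leq10h^{-1}\int_0^h\varphi^2ds$.
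\end{lem}
\begin{proof}
If $\mu h\leq1$, the first bound follows from the Cauchy--Schwarz inequality. Otherwise it follows from $\sup\varphi^2\leq h^{-1}\int\varphi^2+2\int|\varphi\dot\varphi|$. In the second case $\dot\varphi$ has one sign and $|\dot\varphi|$ is non-increasing, so $|\varphi(h)-\varphi(s)|\leq|\varphi(s)-\varphi(s-h/2)|$ for $s\in[h/2,h]$. Hence $\varphi(h)^2\leq5\varphi(s)^2+5\varphi(s-h/2)^2$, and one integrates over $s$.
\end{proof}

\section{Cascade Model}\label{sec:model}
We first need a periodic vector field that doubles an angle in each period. For $x=(x_1,x_2)\in\mathbb C^2=\mathbb R^4$ with $x_1\neq0$, we use the coordinates
$$
\vartheta=\arg x_1,\qquad z=(|x_1|-1,\;x_2-x_1)\in\mathbb R^3.
$$
Let $\mathcal T=\{|z|\leq1/4\}$, $x_*=(1,1)$ and $\iota=(\mathrm i,0)$. The universal cover of $\mathcal T$ is the convex set $\mathbb R\times\{|z|\leq1/4\}$.

\begin{lem}\label{lem:solenoid}
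There are a trigonometric polynomial $F:(\mathbb R/2\pi\mathbb Z)^5\to\mathbb R^4$, written $F(s,x)$, and $\eta\in(0,1)$ such that $|D_xF(0,x_*)\iota-\iota|\leq1/10$ and the following holds. Let $s_0\in[0,\eta]$ and let $v:[s_0,2\pi]\to\mathbb R^4$ be continuous with $|v|\leq\eta$. Then the solution map $\Psi$ of
$$
dx/ds=F(s,x+v(s))
$$
from time $s_0$ to time $2\pi$ sends $\mathcal T$ into itself. If the difference of two points of the cover satisfies $|\Delta z|\leq2|\Delta\vartheta|$, then so does the difference of their images under a lift of $\Psi$, and $|\Delta\vartheta|$ is multiplied by a factor in $[3/2,5/2]$.
\end{lem}
\begin{proof}
Take smooth $2\pi$-periodic functions $\chi_0,\chi_1,\chi_2$ supported, modulo $2\pi$, in $(-1,1)$, $(1,2)$ and $(3,4)$. Let $\chi_1,\chi_2$ be non-negative with integral one over a period, and let
$$
\chi_0(0)=1,\qquad \int_{-1}^0\chi_0=\int_0^1\chi_0=0,\qquad\int_{-1}^1|\chi_0|\leq1/10.
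$$
Let $\phi:\mathbb C\to\mathbb C$ be smooth, with $\phi(x_1)=x_1^2/|x_1|^2$ for $|x_1|\geq1/2$. For $\Lambda>0$ and $|x_1|,|x_2|\leq2$, define
$$
F^0(s,x)=\Big(\chi_0(s)x_1+\Lambda\chi_2(s)(x_2-x_1),\;\Lambda\chi_1(s)(\phi(x_1)-x_2)\Big),
$$
and extend $F^0$ smoothly to the torus. Then $D_xF^0(0,x_*)\iota=\iota$. Solutions starting in $\mathcal T$ satisfy $|x_1|,|x_2|\leq3/2$ on $[0,2\pi]$, and the period map is
$$
x_2^+=\phi(x_1)+e^{-\Lambda}(x_2-\phi(x_1)),\qquad x_1^+=x_2^++e^{-\Lambda}(x_1-x_2^+).
$$
As $\Lambda\to\infty$, this map converges in $C^1(\mathcal T)$ to $\Psi_\infty(\vartheta,z)=(2\vartheta,0)$.

Choose $\Lambda$ large, then a trigonometric polynomial $F$ close to $F^0$ in $C^1$, and then $\eta$ small. By continuous dependence, every $\Psi$ in the statement maps $\mathcal T$ into itself and satisfies $|D\Psi-D\Psi_\infty|\leq1/6$ in operator norm, in the coordinates $(\vartheta,z)$. Two points with $|\Delta z|\leq2|\Delta\vartheta|$ are at distance at most $3|\Delta\vartheta|$. Since the cover is convex, the difference of their images lies within $|\Delta\vartheta|/2$ of $(2\Delta\vartheta,0)$. Both assertions follow.
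\end{proof}

Next we turn this flow into a quadratic one. Let $\mathcal K\subset\mathbb Z^5$ be a finite set containing $0$, the five unit vectors and the frequencies of $F$. For $\theta\in\mathbb R^5$ and $\rho\in\mathbb C^{\mathcal K}$, put
$$
\Theta(\theta)=|\mathcal K|^{-1/2}\big(\exp(\mathrm i\,m\cdot\theta)\big)_{m\in\mathcal K},\qquad J(\theta)\rho=\big(\mathrm i(m\cdot\theta)\rho_m\big)_{m\in\mathcal K}.
$$
The map $\Theta$ is a bi-Lipschitz embedding of the torus in the unit sphere. The operator $J(\theta)$ is skew, and $\frac d{dt}\Theta(\theta)=J(\dot\theta)\Theta(\theta)$. The Fourier coefficients of $F$ define a real-linear map $\ell:\mathbb C^{\mathcal K}\to\mathbb R^5$ with $\ell(\Theta(\theta))=(1,F(\theta))$.

Let $H$ be the real Hilbert space of square summable sequences
$$
u=\big(y_1,y_2,y_3,(a_j,r_j,\rho_j)_{j\geq0}\big),\qquad y_i,a_j,r_j\in\mathbb R,\quad\rho_j\in\mathbb C^{\mathcal K},
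$$
and let $\mathbf y_i,\mathbf a_j,\mathbf r_j$ be the coordinate vectors. The operator $A$ fixes the $y_i$ and multiplies $(a_j,r_j,\rho_j)$ by $8^j$. We write $(v\wedge w)u=(w,u)v-(v,u)w$, let $J_j$ denote $J$ acting on the component $\rho_j$, and put $\varepsilon_j=\exp(-2^j)$. The nonlinearity is defined by
\begin{equation}\label{eq:B}
-B(u,\cdot)=y_2\,\mathbf a_0\wedge\mathbf y_1+\sum_{j\geq0}\Big(8^ja_j\,\mathbf a_{j+1}\wedge\mathbf a_j+g8^j\rho_j\wedge(\mathbf a_j-\mathbf r_j)+J_j\big(8^j\ell(\rho_j)+\varepsilon_jy_3(0,\iota)\big)\Big),
\end{equation}
where $g>0$ is an absolute constant, fixed after Lemma \ref{lem:shell}. The initial value $\xi$ has $\rho_j=\varepsilon_j\Theta(0,x_*)$ and all other components zero. It belongs to every $D(A^s)$.

\begin{lem}\label{lem:structure}
The operator \eqref{eq:B} satisfies A-2 and statement (a) of Theorem \ref{thm:lower}.
\end{lem}
\begin{proof}
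Every term in \eqref{eq:B} is skew. Let $u_{(j)}$ be the projection of $u$ on the eigenspace of $A$ with eigenvalue $8^j$. Then
$$
|b(u,v,w)|\leq C\sum_j8^j|u_{(j)}|\big(|v_{(j)}|+|v_{(j+1)}|\big)\big(|w_{(j)}|+|w_{(j+1)}|\big)+C|u_{(0)}|\sum_j\varepsilon_j|v_{(j)}||w_{(j)}|.
$$
One has $|u_{(j)}|\leq8^{-js_1/2}|u|_{s_1}$, and $\varepsilon_j$ decays faster than any geometric sequence. The Cauchy--Schwarz inequality therefore gives (a). Taking $(s_1,s_2,s_3)=(1/2,1,1/2)$ and using $|v|_{1/2}\leq[v]$ gives A-2.
\end{proof}

Replacing $u_t$ by $\nu^{-1}u_{t/\nu}$, we assume until the end of Section \ref{sec:lower} that $\nu=1$ and $T\geq1$. Then $\sigma^2=\cR/\beta^2$, and the initial value is $\varpi\xi$ for a constant $\varpi>0$. Equation \eqref{eq:main} reads
\begin{align*}
dy_1&=-(y_1+y_2a_0)dt+\sigma dw^1,\qquad dy_2=-y_2dt+\sigma dw^2,\qquad dy_3=-y_3dt+\sigma dw^3,\\
\dot a_j&=-8^ja_j+P_j-g8^j|\rho_j|^2,\qquad \dot r_j=-8^jr_j+g8^j|\rho_j|^2,\\
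\dot\rho_j&=8^j\big(g(a_j-r_j)-1\big)\rho_j+J\big(8^j\ell(\rho_j)+\varepsilon_jy_3(0,\iota)\big)\rho_j,
\end{align*}
where, with $f=y_1y_2$,
$$
P_0=f-a_0a_1,\qquad P_j=8^{j-1}a_{j-1}^2-8^ja_ja_{j+1}\quad(j\geq1).
$$
In particular $r_j\geq0$. Put $Y_t=\int_0^ty_3\,ds$. By uniqueness for the ordinary differential equation for $\rho_j$,
\begin{equation}\label{eq:ansatz}
\rho_j=\alpha_j\,\Theta(\tau_j,\;X_j+\varepsilon_jY\iota),
\end{equation}
where $\alpha_j(0)=\varpi\varepsilon_j$, $\tau_j(0)=0$, $X_j(0)=x_*$ and
\begin{equation}\label{eq:unit}
\dot\alpha_j=8^j\big(g(a_j-r_j)-1\big)\alpha_j,\qquad\dot\tau_j=8^j\alpha_j>0,\qquad\dot X_j=\dot\tau_j\,F(\tau_j,X_j+\varepsilon_jY\iota).
\end{equation}

\begin{remark}\label{rem:indep}
If $w^3$ is changed, one obtains a solution by recomputing only $y_3$ and the $X_j$. By Lemma \ref{lem:wp}, the functions $y_1,y_2,a_j,r_j,\alpha_j,\tau_j$ therefore depend only on $(w^1,w^2)$.
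\end{remark}

\begin{remark}
The parts of the model have the following roles. On a rare event, $y_1$ stores energy of order $N$ and $y_2$ releases it into the cascade $(a_j)$. The energy reaches a shell with $8^j$ of order $N$ and drives the clock $\tau_j$ at speed of order $N$. A perturbation of $w^3$ then grows by a factor $\exp(cNT)$, while the event has probability of at least about $\exp(-CNT/\sigma^2)$.
\end{remark}

\subsection{Energy Bounds}
We write $\av\varphi=T^{-1}\int_0^T\varphi\,dt$ and $\nav\varphi=\av{\varphi^2}^{1/2}$. Let $\bar a_j=a_j+r_j$ and
$$
\mathcal E=\sum_j(a_j^2+r_j^2+\alpha_j^2),\qquad\mathcal D=\sum_j8^j(a_j^2+r_j^2+\alpha_j^2),\qquad\Gamma=1+\av{\mathcal D}+T^{-1}\sup_{t\leq T}\mathcal E_t.
$$
The absolute constants in the next two lemmas do not depend on $g$.

\begin{lem}\label{lem:energy}
Let $d_j=2^j\Gamma^{-1/3}$. For every path $w$ and every $j\geq0$,
\begin{align}
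\Gamma&\leq1+2\mathcal E_0+3\nav f\nav{a_0},\label{eq:en1}\\
4^j|\av{\bar a_j}|&\leq3\Gamma^{2/3}\min\{d_j^{1/2},d_j^{-1}\},\label{eq:en2}\\
\av f+\tfrac14\av{a_0^2}&\leq\sum_j4^j\av{\bar a_j}+3\Gamma^{1/2}\leq C\Gamma^{2/3}.\label{eq:en3}
\end{align}
\end{lem}
\begin{proof}
Since $u\in C([0,T];H)\cap L^2(0,T;V)$, the flux $\int_0^T8^ja_j^2|a_{j+1}|dt$ tends to zero as $j\to\infty$. Summing the equations therefore gives
$$
\mathcal E_t+2\int_0^t\mathcal D\,ds=\mathcal E_0+2\int_0^tfa_0\,ds,
$$
and \eqref{eq:en1} follows because $T\geq1$.

The terms containing $g$ cancel in the equation for $\bar a_j$, so that
\begin{equation}\label{eq:abar}
8^j\av{\bar a_j}=\av{P_j}-\bar a_j(T)/T,\qquad|\bar a_j(T)|/T\leq(2\Gamma)^{1/2}.
\end{equation}
For $j\geq1$ one has $|P_j|\leq\mathcal D$, and hence $|\av{\bar a_j}|\leq3\cdot8^{-j}\Gamma$. The Cauchy--Schwarz inequality gives $|\av{\bar a_j}|\leq(2\cdot8^{-j}\Gamma)^{1/2}$ for all $j$, which also yields the preceding bound for $j=0$. This proves \eqref{eq:en2}.

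Finally, for almost every $t$,
$$
\sum_j2^{-j}P_j=f+\frac14a_0^2+\frac14\sum_j\big(2^ja_j-2^{j+1}a_{j+1}\big)^2.
$$
Multiplying \eqref{eq:abar} by $2^{-j}$ and summing gives the first inequality in \eqref{eq:en3}. The second follows from \eqref{eq:en2}.
\end{proof}

From now on, ``large'' means larger than a threshold that depends on the data but not on the path $w$. The symbol $o(\cdot)$ is uniform in the same sense.

\begin{lem}\label{lem:shell}
There is an absolute constant $c_0>0$ with the following property. For large $N$ there is an event $\Omega_N$, determined by $(w^1,w^2)$, such that
$$
P(\Omega_N)\geq K^{-1}\exp(-CNT/\sigma^2),
$$
with $K$ independent of $N$. On $\Omega_N$ one has $\Gamma\leq CN$, and some index $j$ satisfies $cN\leq8^j\leq CN$ and $\av{\bar a_j}\geq c_0$.
\end{lem}
\begin{proof}
Let $d\bar y=-\bar y\,dt+\sigma dw^1$ with $\bar y(0)=0$. For an absolute constant $L\geq1$ chosen below, define
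$$
\Omega_N=\Big\{\sup_{t\leq T}|\bar y(t)-LN^{1/2}t/T|\leq1,\quad\sup_{t\leq T}|y_2(t)-L^{-1}N^{1/6}t/T|\leq1\Big\}.
$$
This is a translate of the symmetric event $\{\sup|\bar y|\leq1,\ \sup|y_2|\leq1\}$, which has positive probability. The translation $\varphi$ is given by $\sigma\dot\varphi=(LN^{1/2},L^{-1}N^{1/6})(1+t)/T$. Lemma \ref{lem:CM} gives the bound on $P(\Omega_N)$.

By \eqref{eq:en3} and \eqref{eq:en1},
$$
\nav{a_0}^2\leq4\nav f+C(1+\mathcal E_0)+C\nav f^{2/3}\nav{a_0}^{2/3},
$$
and Young's inequality yields
\begin{equation}\label{eq:a0}
\nav{a_0}^2\leq C\big(\nav f+1+\mathcal E_0\big).
\end{equation}
Moreover $y_1(t)-\bar y(t)=-\int_0^te^{s-t}y_2a_0\,ds$, so that $\nav{y_1-\bar y}\leq\sup|y_2|\,\nav{a_0}$. Put $f^0(t)=N^{2/3}t^2/T^2$. On $\Omega_N$, for large $N$, one has $\sup|y_2|\leq2L^{-1}N^{1/6}$, and therefore
\begin{align*}
\nav{f-f^0}&\leq\nav{\bar yy_2-f^0}+4L^{-2}N^{1/3}\nav{a_0}\\
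&\leq o(N^{2/3})+CL^{-2}\big(N^{2/3}+\nav{f-f^0}\big).
\end{align*}
Here $C$ does not depend on $L$. We fix $L$ so large that $\nav{f-f^0}\leq N^{2/3}/12$ for large $N$. Then $\av f\geq N^{2/3}/4$ and $\nav f\leq N^{2/3}$.

It follows from \eqref{eq:a0} and \eqref{eq:en1} that $\Gamma\leq CN$. It follows from \eqref{eq:en3} that $\Gamma\geq cN$ and
$$
\sum_j4^j\av{\bar a_j}\geq N^{2/3}/5.
$$
By \eqref{eq:en2}, there is an absolute constant $C_1$ such that the indices with $d_j\notin[1/C_1,C_1]$ contribute at most $N^{2/3}/10$ to this sum. At most $1+2\log_2C_1$ indices remain, and all of them satisfy $cN\leq8^j\leq CN$. One of them therefore has $\av{\bar a_j}\geq c_0$.
\end{proof}

We now fix $g=3/c_0$, which completes the definition of $B$.

\begin{lem}\label{lem:clock}
There is an absolute constant $c_1>0$ such that, for large $N$, the index $j$ of Lemma \ref{lem:shell} satisfies $\tau_j(T)\geq c_1NT$ on $\Omega_N$.
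\end{lem}
\begin{proof}
By \eqref{eq:unit},
$$
\frac1{8^jT}\log\frac{\alpha_j(T)}{\alpha_j(0)}=g\av{\bar a_j}-2g\av{r_j}-1\geq2-2g\av{r_j}.
$$
The left-hand side is at most $1$ for large $N$, because $\alpha_j(T)^2\leq CNT$ and $\alpha_j(0)=\varpi\exp(-2^j)$. Hence $\av{r_j}\geq1/(2g)$. Also $\av{a_j^2+r_j^2}\leq8^{-j}\Gamma\leq C$.

Consider $q=(r_j+g\alpha_j^2)^{1/4}>0$. Since $r_j\geq0$ and $g\alpha_j^2\leq q^4$,
$$
4\cdot8^{-j}\dot q=-q+2g^2\alpha_j^2q^{-3}(a_j-r_j)\leq-q+2g^{5/4}\alpha_j^{1/2}|a_j|.
$$
Averaging in time gives $\av q\leq o(1)+C\av{\alpha_j}^{1/2}$. On the other hand, H\"older's inequality gives
$$
\frac1{2g}\leq\av{r_j}\leq\av{r_j^{1/4}}^{4/7}\av{r_j^2}^{3/7}\leq C\av q^{4/7}.
$$
Thus $\av{\alpha_j}\geq c$, and $\tau_j(T)=8^jT\av{\alpha_j}\geq c_1NT$.
\end{proof}

\section{Lower Bound}\label{sec:lower}
Given $n$, we define $N$ by $c_1NT=150\log n$. Let $l=1/(2n^2)$, and consider the $2n$ intervals $I_i=((i-1)l,il)\subset[0,1/n]$. Fix a non-zero function $\psi\in C_c^\infty(0,1)$ with $\psi\geq0$, and put
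$$
\psi_i(t)=k_n\psi(t/l-i+1),\qquad\varphi_i=\sigma^{-1}(\dot\psi_i+\psi_i),
$$
where $k_n>0$ is determined by $\int\dot\varphi_i^2dt=1$. Then $k_nl^{-3/2}$ has a positive limit. Hence $\sup\psi_i=o(1)$, and $\int\psi_i\,dt\geq n^{-6}$ for large $n$.

We write $w^{(i)}=(w^1,w^2,w^3+\varphi_i)$. This path agrees with $w$ outside $I_i$, and passing from $w$ to $w^{(i)}$ replaces $Y$ by $Y+\psi_i$.

\begin{lem}\label{lem:sep}
Let $u$ and $\tilde u$ be the solutions driven by $w$ and $w^{(i)}$. For large $n$ and every $i\leq2n$, on the event $\Omega_N\cap\{\sup_t|Y_t|\leq N\}$,
$$
\int_0^T|u_t-\tilde u_t|\,dt\geq c/N.
$$
\end{lem}
\begin{proof}
Take $j$ from Lemma \ref{lem:shell}, and omit it from $\alpha,\tau,X$. By Remark \ref{rem:indep}, both solutions have the same $\alpha$ and $\tau$. Since $cN^{1/3}\leq2^j\leq CN^{1/3}$, one has $\varepsilon_j\sup(|Y|+\psi_i)=o(1)$ and $\varepsilon_j=n^{-o(1)}$.

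First consider $t\in[0,1/n]$. By \eqref{eq:unit} and $\sup\mathcal E\leq CNT$, one has $|\dot\alpha/\alpha|\leq CN(NT)^{1/2}$. Therefore $\dot\tau=8^j\varpi\varepsilon_j(1+o(1))$ and $\tau=o(1)$ on this interval, and both $X$ and $\tilde X$ equal $x_*+o(1)$. Their difference $\Delta=\tilde X-X$ solves
$$
\dot\Delta=\dot\tau\,\mathsf M_t(\Delta+\varepsilon_j\psi_i\iota),\qquad\Delta(0)=0,
$$
where $\mathsf M_t=D_xF(0,x_*)+o(1)$ is an average of $D_xF$ along a segment. As $\psi_i\geq0$, variation of constants gives
$$
\Delta(1/n)=\varsigma\big(D_xF(0,x_*)\iota+o(1)\big),\qquad\varsigma=\varepsilon_j\int\psi_i\dot\tau\,dt\geq n^{-7}.
$$
The differential of $x\mapsto(\vartheta,z)$ at $x_*$ sends $v$ to $(\operatorname{Im}v_1,(\operatorname{Re}v_1,v_2-v_1))$. Since $|D_xF(0,x_*)\iota-\iota|\leq1/10$, at time $1/n$ one obtains
$$
|\Delta\vartheta|\geq0.8\,\varsigma,\qquad|\Delta z|\leq1.3\,\varsigma\leq2|\Delta\vartheta|,\qquad|\Delta\vartheta|=o(1).
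$$

After time $1/n$, the functions $X$ and $\tilde X$ solve the same equation. In the time variable $s=\tau(t)$, it is the equation of Lemma \ref{lem:solenoid} with $v=\varepsilon_jY\iota$. We apply that lemma on $[\tau(1/n),2\pi]$ and on the subsequent periods. After some number $k\leq20\log n$ of periods, $|\Delta\vartheta|$ lies in $[1,5/2]$. These periods, and one more, are completed before time $T$, because $\tau(T)\geq150\log n$ by Lemma \ref{lem:clock}.

At $s=2\pi k$, the first complex components of $X$ and $\tilde X$ have moduli in $[3/4,5/4]$, and their arguments differ by an angle in $[1,5/2]$. The distance between $X$ and $\tilde X$ on the torus is thus at least $1/2$. Since $F$ is bounded, it stays above $1/4$ for $s\in[2\pi k,2\pi k+c]$. Finally, $\alpha\,dt=8^{-j}ds$ and $\Theta$ is bi-Lipschitz, so \eqref{eq:ansatz} gives
$$
\int_0^T|\rho_j-\tilde\rho_j|\,dt\geq c\,8^{-j}\geq c/N.\qedhere
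$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Statement (a) is Lemma \ref{lem:structure}. For (b), consider an $n$-point method. By conditioning on the seed, we may assume that it is deterministic. Let $\Phi(w)=\int_0^T|u_t-\hat u_t|dt$, and let $G_i$ be the event that no observation time lies in $I_i$. For every path, at least $n$ of the $2n$ events $G_i$ occur.

On $G_i$, induction over the observations shows that the method chooses the same times for $w$ and $w^{(i)}$, and returns the same output. Put $Z_i=\int\dot\varphi_i\,dw^3$ and
$$
\Omega'=\Big\{\sup_t|Y_t|\leq N\Big\}\cap\big\{\#\{i:Z_i>2\}\leq n/2\big\}.
$$
This event is independent of $\Omega_N$. Since $P(Z_i>2)<1/40$, Markov's inequality gives $P(\Omega')\geq1/2$ for large $n$. By Lemma \ref{lem:sep} and the triangle inequality,
$$
\Phi(w)^p+\Phi(w^{(i)})^p\geq(c/N)^p\qquad\text{on }\Omega_N\cap\Omega'\cap G_i.
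$$
Hence Lemma \ref{lem:CM} yields
\begin{align*}
2E\Phi(w)^p&=E\big[\Phi(w)^p+\Phi(w^{(i)})^p\exp(-Z_i-1/2)\big]\\
&\geq e^{-5/2}(c/N)^p\,P\big(\Omega_N\cap\Omega'\cap G_i\cap\{Z_i\leq2\}\big).
\end{align*}
On $\Omega'$, at least $n/2$ of the events $G_i\cap\{Z_i\leq2\}$ occur. Summing over $i$ and using Lemma \ref{lem:shell}, one obtains
$$
E\Phi(w)^p\geq c\,(c/N)^pP(\Omega_N)\geq K^{-1}(\log n)^{-p}\,n^{-C/\sigma^2}.
$$
None of the constants depends on the method. Since $\sigma^2=\cR/\beta^2$ and $\beta$ is absolute, (b) holds with $C_*=2C\beta^2$.
\end{proof}

\section{Tamed Euler Scheme}\label{sec:scheme}
We return to a general system satisfying A-1 to A-3. Let $h=T/n$, $t_k=kh$ and $\kappa(t)=h\lfloor t/h\rfloor$. Let $W^n$ be the piecewise linear interpolation of $W$ on this grid, and let $\pi_n$ be the radial projection onto the ball of radius $\log n$ in $H$. The scheme is
\begin{equation}\label{eq:scheme}
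U_t=\xi-\int_0^t\big(\nu AU_s+B(\pi_nU_{\kappa(s)})\big)ds+W^n_t,\qquad u^n_t=\pi_nU_t.
\end{equation}
Equivalently, for $0\leq s\leq h$,
$$
U_{t_k+s}=e^{-s\nu A}U_{t_k}+(\nu A)^{-1}(1-e^{-s\nu A})\big(h^{-1}(W_{t_{k+1}}-W_{t_k})-B(\pi_nU_{t_k})\big).
$$
In particular $U\in C([0,T];V)$.

By Remark \ref{rem:scaling}, we may assume $\nu=\lambda=\beta=1$ and $\sigma^2=\cR$. This multiplies the radius of $\pi_n$ by a constant, which has no effect below. We then have $|v|\leq[v]\leq\|v\|$ and $\|B(u,v)\|_*\leq[u][v]$.

\begin{lem}\label{lem:tail}
The variable $\Xi=\sup_{t\leq T}\big(|u_t|^2+\int_0^t\|u_s\|^2ds\big)$ satisfies $P(\Xi>r)\leq K\exp(-r/(2\sigma^2))$ for all $r\geq0$.
\end{lem}
\begin{proof}
The local martingale $M_t=2\int_0^t(u_s,dW_s)$ has quadratic variation $S_t\leq4\sigma^2\int_0^t\|u_s\|^2ds$. By Lemma \ref{lem:wp}, $\Xi\leq K+\sup_t(M_t-S_t/(4\sigma^2))$. The exponential martingale inequality gives the result.
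\end{proof}

\subsection{Rate of Convergence}
Fix $\theta\in(0,2)$ and $\mu>1/2$ with $\mu\theta<1$, and put $\delta=(1-\mu\theta)/2$. Define
$$
\mathcal G_n=\Big\{\Xi\leq\theta\log n,\quad\sup_{|t-s|\leq2h}\|W_t-W_s\|\leq n^{-1/2}\log n\Big\}.
$$
By Fernique's theorem and Brownian scaling, the second condition fails with probability decaying faster than any power of $n$.

The next three lemmas hold pathwise on $\mathcal G_n$ for large $n$. We write $x\lesssim y$ if $x\leq K(\log n)^Ky$ with deterministic $K$, and use the weighted quantity
$$
\mathcal N_t(v)=\sup_{s\leq t}\omega_s|v_s|^2+\int_0^t\omega_s\|v_s\|^2ds,\qquad\omega_s=\exp\Big(-\mu\int_0^s\|u_r\|^2dr\Big).
$$
The weight is non-increasing, and $n^{2\delta-1}\leq\omega\leq1$ on $\mathcal G_n$.

\begin{lem}\label{lem:stab}
Let $G\in L^2(0,T;V')$, and let $\zeta\in C([0,T];V)$ satisfy $\zeta_0=0$ and $\sup\|\zeta\|\leq n^{-1/2}\log n$. Suppose that $v\in C([0,T];H)\cap L^2(0,T;V)$ solves
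$$
v_t=\xi+\int_0^t\big(G_s-Av_s-B(v_s)\big)ds+W_t-\zeta_t.
$$
Then $e=u-v-\zeta$ satisfies $\mathcal N_t(e)+\mathcal N_t(u-v)\lesssim h+\int_0^t\omega_s\|G_s\|_*^2ds$ for all $t\leq T$.
\end{lem}
\begin{proof}
Subtracting the equations gives
\begin{equation}\label{eq:e}
\dot e+Ae=-B(e,u-\zeta)-B(v,e)-G-G',\qquad G'=A\zeta+B(u)-B(u-\zeta).
\end{equation}
Here $\|G'\|_*\leq(1+2\|u\|+\|\zeta\|)\|\zeta\|$, so that $\int_0^T\|G'\|_*^2ds\lesssim h$. Choose $\epsilon\in(0,1)$ with $2(1-\epsilon)\mu>1$. Testing \eqref{eq:e} with $e$, and using A-2 and Young's inequality, one obtains
$$
\frac d{dt}|e|^2+\epsilon\|e\|^2\leq\frac{\|u-\zeta\|^2}{2(1-\epsilon)}|e|^2+\frac1\epsilon\|G+G'\|_*^2\leq(\mu\|u\|^2+K)|e|^2+\frac1\epsilon\|G+G'\|_*^2.
$$
Multiplication by $\omega$ and Gronwall's lemma give the bound on $\mathcal N_t(e)$. It remains to note that $\mathcal N_T(\zeta)\lesssim h$.
\end{proof}

We extend $u$ and $U$ to negative times by the value $\xi$.

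\begin{lem}\label{lem:shift}
Uniformly in $r\in[0,2h]$, one has $\mathcal N_T(u-u_{\cdot-r})\lesssim h$. Moreover, $\int_{t_k}^{t_{k+1}}\|u_s\|^2ds\lesssim n^{-\delta}$ for all $k<n$.
\end{lem}
\begin{proof}
The first bound is Lemma \ref{lem:stab} with
$$
v_s=u_{s-r},\qquad G_s=(A\xi+B(\xi))1_{s<r},\qquad\zeta_s=W_s-W_{(s-r)^+}.
$$
In particular $|u_{t_{k+1}}-u_{t_k}|\lesssim n^{-\delta}$.

For the second bound, put $\zeta_s=W_s-W_{t_k}$ and $v=u-\zeta$ on $[t_k,t_{k+1}]$. Then
$$
\frac12\frac d{ds}|v|^2+\|v\|^2=b(u,u,\zeta)-(A^{1/2}\zeta,A^{1/2}v)\leq\|\zeta\|\big(\|u\|^2+\|v\|\big).
$$
Integrating gives $\int_{t_k}^{t_{k+1}}\|v\|^2ds\lesssim|v_{t_{k+1}}-v_{t_k}|+n^{-1/2}\lesssim n^{-\delta}$, which implies the claim.
\end{proof}

\begin{lem}\label{lem:path}
One has $u^n=U$ and $\mathcal N_T(u-U)\lesssim h$.
\end{lem}
\begin{proof}
It suffices to prove the estimate when $U$ is defined by \eqref{eq:scheme} without $\pi_n$. Indeed, the estimate then gives $\sup|U|\leq(\theta\log n)^{1/2}+1$, so that $\pi_n$ never acts and the two definitions agree.

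Put $d_s=U_s-U_{\kappa(s)}$, and apply Lemma \ref{lem:stab} with $v=U$, $\zeta=W-W^n$ and
$$
G=B(U)-B(U_\kappa)=B(d,U)+B(U_\kappa,d).
$$
The function $\mathcal X_t=h+\int_0^t\omega\|G\|_*^2ds$ is continuous. Fix $t$ with $\mathcal X_t\leq n^{\delta-1}$. Then $\mathcal N_t(e)+\mathcal N_t(u-U)\lesssim\mathcal X_t$ and $\mathcal X_t/\omega_t\leq n^{-\delta}$. In particular $\sup_{s\leq t}|U_s|\lesssim1$.

We first bound the lagged values in $V$. Applying the second part of Lemma \ref{lem:elem} to each eigenmode of $U-u_s$ on $[\kappa(s)-h,\kappa(s)]$ gives
$$
\|U_{\kappa(s)}-u_s\|^2\leq\frac{20}h\int_0^{2h}\big(\|U_{s-r}-u_{s-r}\|^2+\|u_{s-r}-u_s\|^2\big)dr.
$$
Since $\omega$ is non-increasing, Lemma \ref{lem:shift} yields
\begin{equation}\label{eq:lag}
\int_0^t\omega\big(\|U_\kappa-u\|^2+\|d\|^2\big)ds\lesssim\mathcal X_t.
\end{equation}
Let $\mathcal I_k=[t_k,t_{k+1})\cap[0,t]$ and $m_k=\int_{\mathcal I_k}(\|U\|^2+\|U_\kappa\|^2)ds$. Comparing $U$ and $U_\kappa$ with $u$, and using \eqref{eq:lag} and Lemma \ref{lem:shift}, one finds
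\begin{equation}\label{eq:mk}
\sum_km_k\lesssim1,\qquad\max_km_k\lesssim n^{-\delta}.
\end{equation}

Next we bound $d$ in $H$. Equation \eqref{eq:e} gives
$$
\|\dot e\|_*^2\lesssim\|e\|^2+\|G+G'\|_*^2+(1+\|u\|+\|U\|)\,|e|\,\|e\|,
$$
and hence $\int_0^t\omega\|\dot e\|_*^2ds\lesssim\mathcal X_t$ by the Cauchy--Schwarz inequality. For $s\in\mathcal I_k$, one has
$$
d_s=(u_s-u_{t_k})-\zeta_s-(e_s-e_{t_k}).
$$
Lemma \ref{lem:shift} and the first part of Lemma \ref{lem:elem}, applied to each eigenmode of $e$, show that
$$
\omega_s|d_s|^2\lesssim h+\int_{\mathcal I_k}\omega\big(\|e\|^2+\|\dot e\|_*^2\big)dr.
$$
By \eqref{eq:mk}, it follows that $\sum_km_k\sup_{\mathcal I_k}\omega|d|^2\lesssim h+n^{-\delta}\mathcal X_t$.

Finally, $\|G\|_*^2\lesssim(\|U\|+\|U_\kappa\|)\,|d|\,\|d\|$. Together with \eqref{eq:lag}, this gives
$$
\mathcal X_t\lesssim h+\mathcal X_t^{1/2}\big(h+n^{-\delta}\mathcal X_t\big)^{1/2}.
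$$
For large $n$ one concludes that $\mathcal X_t\lesssim h$, and so $\mathcal X_t\leq\frac12n^{\delta-1}$. Since $\mathcal X$ is continuous and $\mathcal X_0=h$, the bound holds up to $t=T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
On $\mathcal G_n$, Lemma \ref{lem:path} gives $\sup_t|u_t-u^n_t|\lesssim n^{-1/2}\exp(\mu\Xi/2)$. By Lemma \ref{lem:tail} and $\mu\theta<1$,
$$
n^{-p/2}E\big[\exp(p\mu\Xi/2)1_{\Xi\leq\theta\log n}\big]\lesssim n^{-p/2}\big(1+n^{\theta(p\mu/2-1/(2\sigma^2))}\big)\leq n^{-p/2}+n^{-\theta/(2\sigma^2)}.
$$
On every path, the projection ensures that $\sup_t|u_t-u_t^n|\leq K\log n+\Xi^{1/2}$. By Lemma \ref{lem:tail}, the complement of $\mathcal G_n$ therefore satisfies the same bound, and
$$
E\sup_{0\leq t\leq T}|u_t-u^n_t|^p\lesssim n^{-p/2}+n^{-\theta/(2\sigma^2)}.
$$
Since $\sigma^2=\cR$ and $\theta<2$ is arbitrary, the theorem follows.
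\end{proof}

\end{document}
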